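\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\heading}[1]{\smallbreak\par\noindent\textbf{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\INT}{\textnormal{\textsf{INT}}}
\newcommand{\PINT}{\textnormal{\textsf{PROPER INT}}}
\newcommand{\ext}{\textnormal{\textsc{RepExt}}}
\newcommand{\brep}{\textnormal{\textsc{BoundRep}}}
\newcommand{\orep}{\textnormal{\textsc{OrdRep}}}
\newcommand{\reorder}{\textnormal{\textsc{Reorder}}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\lca}{lca}
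\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\cp}{cp}
\newcommand{\computationproblem}[3]{\begin{center}\begin{tabular}{rp{11cm}}
\textsc{Problem:}&#1\\ \textsc{Input:}&#2\\ \textsc{Question:}&#3
\end{tabular}\end{center}}

\title{Order-Constrained Representations of Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klav\'ik, Kratochv\'il, Otachi, Saitoh and Vysko\v{c}il showed how to decide in linear time whether
a partial interval representation of a graph can be extended. The same running time is known when
each endpoint is confined to a given range. In both problems, endpoints are compared only with known
numbers.

We give a linear-time algorithm for an arbitrary system of constraints $<$, $\le$, $=$ and $\ne$
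among the endpoints, known numbers and additional unknowns. It is based on a linear-time algorithm
which reorders a PQ-tree according to the reachability relation of any digraph, without computing
this relation. We prove the same bound for proper interval representations, which answers a question
of Balko, Klav\'ik and Otachi. We also extend partial normal Helly circular-arc representations, and
partial Helly representations with distinct endpoints, in linear time; the previous bound was cubic.
\end{abstract}

\section{Introduction}

A geometrically defined graph class raises two questions: whether a given graph has a
representation, and how much of the representation can be dictated in advance. An
\emph{intersection representation} of a graph $G$ is a family $\calR=\{R_v \mid v\in V(G)\}$ in
which two sets meet exactly when their vertices are adjacent. Throughout, $G$ has $n$ vertices and
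$m$ edges.

For \emph{interval graphs} (\INT), the sets are closed intervals $R_v=[\ell_v,r_v]$, which may share
endpoints and may be single points. For \emph{proper interval graphs} (\PINT), we also require that
$R_u\subseteq R_v$ implies $R_u=R_v$. For both classes, the first question can be answered in linear
time~\cite{bl,dhh}. This paper concerns the second one.

\heading{Partial Representation Extension.}
In the problem \ext, introduced in~\cite{kkv}, we are given a representation $\calR'$ of an induced
subgraph of $G$, whose sets are called \emph{pre-drawn}, and we want to complete it to a
representation of $G$. The main theorem of Klav\'ik et al.~\cite{kkosv} states that $\ext(\INT)$ is
solvable in time $\Oh(n+m)$ when the pre-drawn endpoints are given sorted. Balko, Klav\'ik and
Otachi~\cite{bko} generalized it to the \emph{bounded representation} problem \brep, in which every
endpoint must lie in a prescribed interval.

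Both problems compare endpoints only with known numbers. As a result, the constraints on the maximal
cliques form an interval order, and the running times in~\cite{kkosv,bko} depend on this. Neither
problem can express that $u$ starts before $v$ when the positions of both are unknown.

\heading{Order Constraints.}
We remove this restriction. Let $X$ be a finite set of real variables called \emph{points}. It
contains the endpoints $\ell_v$ and $r_v$ of all vertices, and its other members are
\emph{auxiliary}. Any point may be \emph{pinned} to a given number. An \emph{order constraint} has
one of the forms $x<y$, $x\le y$, $x=y$ and $x\ne y$, where $x,y\in X$.

\computationproblem
{Order-constrained representation -- $\orep(\calC)$}
{A graph $G$, a set $X$ of points, some of them pinned, and a list of order constraints.}
{Are there values of the unpinned points such that all constraints hold and the intervals
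$[\ell_v,r_v]$ form a $\calC$-representation of $G$?}

\noindent Let $c$ be the number of auxiliary points plus the number of constraints. Our main result
is the following.

\begin{theorem}\label{thm:int}
If the pinned points are given sorted, then $\orep(\INT)$ can be solved in time $\Oh(n+m+c)$.
\end{theorem}

The theorem of~\cite{kkosv} is contained in the case $c=0$, and its generalization in~\cite{bko} is
a case with $c=\Oh(n)$. One can now also require given pairs of intervals to be nested, to touch or
to overlap in a given direction. One can prescribe several partial representations, each only up to
the order of its endpoints, and leave their mutual position open. With one auxiliary point, one can
say in linear space that all points of one set precede all points of another.

The method also applies to proper representations.

\begin{theorem}\label{thm:pint}
If the pinned points are given sorted, then $\orep(\PINT)$ can be solved in time $\Oh(n+m+c)$. In
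particular, $\brep(\PINT)$ with sorted bounds can be solved in time $\Oh(n+m)$.
\end{theorem}

Balko et al.~\cite{bko} solve $\brep(\PINT)$ in time $\Oh(n^2)$, and the bound $\Oh(n+m)$ is the
first open problem of their paper.

Our last theorem generalizes~\cite{kkosv} from the line to the circle. A representation by closed
arcs of a circle is \emph{Helly} if the arcs of every clique have a common point. It is
\emph{normal} if the intersection of any two arcs is empty or connected.

\begin{theorem}\label{thm:ca}
If the pre-drawn endpoints are given in their cyclic order, then \ext\ can be solved in time
$\Oh(n+m)$ for normal Helly circular-arc representations. The same holds for Helly circular-arc
representations when the pre-drawn endpoints are pairwise distinct.
\end{theorem}

Fiala, Rutter, Stumpf and Zeman~\cite{frsz} solve both problems in time $\Oh(n^3)$. They also show
that the second one is NP-complete if endpoints may be shared. All our algorithms construct a
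representation when one exists.

\heading{Previous Results.}
A different linear-time algorithm for $\ext(\INT)$ is due to Bl\"asius and Rutter~\cite{br}. It uses
simultaneous representations of two graphs, which Rutter and Stumpf~\cite{rs} generalized to any
number of graphs with a common intersection. Klav\'ik and Saumell~\cite{ks} found the minimal
obstructions to extendibility and a certifying algorithm. We do not generalize simultaneous
representations or the list of obstructions.

The closest earlier problem is that of Skrien~\cite{skrien}. He characterized the possible orderings
of distinct endpoints of a given interval graph and used this to test restrictions on their relative
positions. We therefore do not claim polynomial-time solvability as new for strict constraints
between endpoints, but we know of no earlier linear-time algorithm even for that case. Prescribing
the order of some disjoint intervals was studied by Korte and M\"ohring~\cite{km85} and by Golumbic
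and Shamir~\cite{gs}. Bachmann et al.~\cite{oriented} recently gave linear-time algorithms for a
related problem in which the edges of a mixed graph restrict nesting and overlapping.

Without the graph, order constraints are solved by computing strong components, as shown by van
Beek~\cite{vb}, and we use this idea. From~\cite{kkosv} we take the overall plan: characterize the
solvable instances by orderings of maximal cliques, and then reorder a PQ-tree. The main new
ingredient is the reordering algorithm.

\heading{Sorted Input.}
As in~\cite{kkosv,bko,br}, unsorted positions cost one additional sorting. We work on the word RAM.
The actual positions are used only to write down the output, with constantly many arithmetic
operations per point.

\heading{Structure.}
In \S\ref{sec:reorder}, we solve the reordering problem for digraphs. In \S\ref{sec:int}, we
characterize the solvable instances of $\orep(\INT)$ and prove Theorem~\ref{thm:int}.
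Theorems~\ref{thm:pint} and~\ref{thm:ca} are proved in \S\ref{sec:pint} and \S\ref{sec:ca}, and
\S\ref{sec:open} states an open problem.

\section{PQ-trees and the Reordering Problem for Digraphs}\label{sec:reorder}

\heading{PQ-trees.}
A \emph{PQ-tree} $T$ is a rooted ordered tree in which each inner node has at least two children and
is either a \emph{P-node} or a \emph{Q-node}. A \emph{reordering} of $T$ arises by permuting the
children of some P-nodes and reversing the children of some Q-nodes. Given subsets of a ground set,
the algorithm of Booth and Lueker~\cite{bl} builds a PQ-tree whose reorderings have as their leaf
orders exactly the orderings in which every given subset is consecutive, or it reports that there is
no such ordering. It takes time linear in the total size of the input.

We write $T[N]$ for the subtree rooted at $N$. Two nodes are \emph{related} if one lies in the
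subtree of the other. For unrelated $M$ and $N$, let $M\up N$ be the child of their lowest common
ancestor $\lca(M,N)$ whose subtree contains $M$. After linear preprocessing, lowest common ancestors
and ancestors of a given depth can be found in constant time~\cite{ht,bf}. Hence so can $M\up N$.

A \emph{block} is either the set of all leaves of some $T[N]$, or the set of all leaves below two or
more consecutive children of a Q-node $N$. In both cases, $N$ is the \emph{node} of the block. A
block is stored in constant space.

\heading{The Problem.}
In a digraph, $x\reach y$ means that there is a directed path, possibly trivial, from $x$ to $y$.
Let $D$ be a digraph in which some vertices $x$ carry a block $B(x)$. A reordering is
\emph{compatible} with $D$ if there are no such vertices $x\reach y$ with $B(y)$ entirely to the
left of $B(x)$.

\computationproblem
{The reordering problem for digraphs -- $\reorder(T,D)$}
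{A PQ-tree $T$ and a digraph $D$ in which some vertices carry blocks.}
{Does $T$ have a reordering compatible with $D$?}

\begin{proposition}\label{prop:reorder}
In time $\Oh(|T|+|D|)$, one can find a reordering of $T$ compatible with $D$ or decide that there is
none. Here $|T|$ and $|D|$ count vertices and edges.
\end{proposition}

This contains both reordering algorithms of~\cite{kkosv}. A general partial ordering is a digraph on
the leaves, and an interval order is encoded by attaching the leaves to one directed path. The
difficulty comes from the vertices without blocks. They have no place in $T$, and eliminating them
may create quadratically many edges.

\heading{Normalization.}
For each $x$ carrying a block, add a new source $x^-$, a new sink $x^+$ and the edges
$x^-\to x\to x^+$, and move the block from $x$ to both $x^-$ and $x^+$. Contract the strong
components. Delete the vertices which lie on no path from a new source to a new sink. Replace the
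edges entering each vertex of in-degree greater than two by a binary tree. These steps take linear
time and preserve the compatible reorderings.

So we assume that $D$ is acyclic, that exactly its sources and sinks (the \emph{terminals}) carry
blocks, that sinks have in-degree one, and that all in-degrees are at most two. For a terminal $x$,
let $\mu(x)$ be the node of $B(x)$. A \emph{pair} $(s,t)$ consists of a source $s$ and a sink $t$
with $s\reach t$. It lies \emph{inside} $N$ if $\mu(s),\mu(t)\in T[N]$.

\subsection{Ordering the P-nodes}

We first solve a relaxation. An \emph{arrangement} orders the children of every inner node
arbitrarily, regardless of its type. In an arrangement, let $\pre(N)$ be the preorder number of $N$
and let $\fin(N)$ be the largest preorder number in $T[N]$. Thus $\fin(M)<\pre(N)$ means that $M$
and $N$ are unrelated and $M$ is to the left of $N$. The arrangement is \emph{good} if
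\begin{equation}\label{eq:good}
\pre(\mu(s))\le\fin(\mu(t))\qquad\text{for every pair $(s,t)$.}
\end{equation}
Every compatible reordering is a good arrangement.

If the arrangement were known, we could verify~\eqref{eq:good} by passing along the edges of $D$
only the node with the largest preorder number. We do this while the arrangement is still being
built, postponing each comparison until its outcome has been fixed.

\begin{lemma}\label{lem:good}
In time $\Oh(|T|+|D|)$, one can find a good arrangement or decide that there is none.
\end{lemma}

\begin{proof}
We process the vertices of $D$ one by one, each after its in-neighbors. Every processed vertex $z$
other than a sink receives a node $\lambda(z)$ as its label. A node $N$ is \emph{closed} once all
sinks $t$ with $\mu(t)\in T[N]$ are processed; it may be closed from the start. We append nodes to a
list as soon as they are closed, breaking ties arbitrarily. The rules are as follows.
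\begin{enumerate}
\item[(R1)] A source $s$ may be processed at any time, and $\lambda(s)=\mu(s)$.
\item[(R2)] Let $z$ be a non-terminal whose in-neighbors have the labels $M$ and $N$, where $M=N$ if
there is only one. If $M$ and $N$ are related, then $z$ may be processed and $\lambda(z)$ is the
deeper of them. Otherwise $z$ waits until $M\up N$ or $N\up M$ is closed. We then put $\lambda(z)=N$
if $M\up N$ is the first of these two nodes to enter the list, and $\lambda(z)=M$ otherwise.
\item[(R3)] Let $t$ be a sink whose in-neighbor has the label $M$, and let $N=\mu(t)$. If $M$ and
$N$ are related, then $t$ may be processed. Otherwise $t$ waits until $M\up N$ is closed.
\end{enumerate}
We apply the rules in any order for as long as possible. Note that $\lambda(z)=\mu(s)$ for some
source $s\reach z$.

\emph{Suppose that all vertices get processed.} Then all nodes are closed, and we order the children
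of each node as they appear in the list. In this arrangement, (R2) always selects the label with the
larger preorder number. By induction, $\lambda(z)$ has the largest preorder number among the nodes
$\mu(s)$ of the sources $s\reach z$. So to prove~\eqref{eq:good}, it suffices to show that
$\pre(M)\le\fin(N)$ in (R3). This is clear for related nodes. For unrelated ones, just before $t$
was processed, $M\up N$ was closed and $N\up M$ was not. Hence $M$ is to the left of $N$.

\emph{Suppose that some vertex stays unprocessed.} We show that there is no good arrangement. Assume
that there is one, and take $\pre$ and $\fin$ from it. Put $\key(t)=\fin(\mu(t))$ for every sink
$t$. For every other vertex $z$, let $\key(z)$ be the maximum of $\pre(\mu(s))$ over the sources
$s\reach z$. By~\eqref{eq:good}, keys do not decrease along edges.

Among the unprocessed vertices of minimum key, let $z$ be the first in a topological sort of $D$.
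All its in-neighbors are processed, so $z$ is waiting in (R2) or (R3) with unrelated nodes $M$ and
$N$. We may assume that $M$ is to the left of $N$: in (R2) by symmetry, and in (R3)
by~\eqref{eq:good}. Every sink $t'$ with $\mu(t')\in T[M\up N]$ satisfies
$$\key(t')\le\fin(M\up N)<\pre(N)\le\key(z),$$
so it is processed. Thus $M\up N$ is closed and $z$ can be processed, a contradiction.

For the running time, each vertex of $D$ counts its unprocessed in-neighbors. Each node $N$ counts
its children which are not closed and the unprocessed sinks $t$ with $\mu(t)=N$. A waiting vertex is
registered at no more than two nodes and is released when the first of them closes. Every vertex,
edge and node is handled a constant number of times.
\end{proof}

\subsection{Orienting the Q-nodes}

Fix a good arrangement. Let $N$ be a Q-node and let $N_1,\dots,N_k$ be one of the two permitted
orders of its children. For a terminal $x$ with $\mu(x)\in T[N]$, let $\alpha(x)$ and $\beta(x)$ be
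the smallest and the largest $i$ such that $T[N_i]$ meets $B(x)$. We call this order
\emph{feasible} if $\alpha(s)\le\beta(t)$ for every pair $(s,t)$ inside $N$.

\begin{lemma}\label{lem:local}
If some Q-node has no feasible order, then there is no compatible reordering. Otherwise, we obtain
one by giving each Q-node a feasible order and each P-node its order in the good arrangement.
\end{lemma}

\begin{proof}
If $\beta(t)<\alpha(s)$, then $B(t)$ is to the left of $B(s)$ in every reordering which uses this
order of $N$. This proves the first claim.

For the second, suppose that a pair $(s,t)$ has $B(t)$ entirely to the left of $B(s)$, and let
$N=\lca(\mu(s),\mu(t))$. If $N$ is not a Q-node, then neither block has the node $N$, since it would
contain the other block. So they lie below different children of a P-node, which
contradicts~\eqref{eq:good}. If $N$ is a Q-node, then either the blocks lie below different children
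of $N$, or one of them is a union of whole leaf sets of subtrees $T[N_i]$. The blocks are disjoint,
so in both cases no $T[N_i]$ meets both. Hence $\beta(t)<\alpha(s)$, which contradicts feasibility.
\end{proof}

We cannot afford a separate search of $D$ for each Q-node. Instead, we use the good arrangement to
give every vertex of $D$ a place in the tree.

\begin{lemma}\label{lem:home}
In time $\Oh(|T|+|D|)$, one can find for every vertex $z$ a pair $(s_z,t_z)$ with
$s_z\reach z\reach t_z$ and with the following property. If some pair $(s,t)$ with
$s\reach z\reach t$ lies inside a node $N$, then so does $(s_z,t_z)$.
\end{lemma}

\begin{proof}
Let $s_z$ maximize $\pre(\mu(s_z))$ among the sources reaching $z$. All these sources are found in
one pass through a topological sort. Applying~\eqref{eq:good} to the pair $(s_z,t)$, we get
$$\pre(N)\le\pre(\mu(s))\le\pre(\mu(s_z))\le\fin(\mu(t))\le\fin(N).$$
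Thus $\mu(s_z)\in T[N]$. We find $t_z$ in the same way after reversing all edges and mirroring the
arrangement, which keeps it good.
\end{proof}

\begin{lemma}\label{lem:feasible}
The feasible orders of all Q-nodes can be determined in total time $\Oh(|T|+|D|)$.
\end{lemma}

\begin{proof}
Put $h(z)=\lca(\mu(s_z),\mu(t_z))$. For a terminal $z$, we have $z\in\{s_z,t_z\}$, and so
$\mu(z)\in T[h(z)]$. Consider a Q-node $N$ with an order $N_1,\dots,N_k$, and let
$Z=\{z\mid h(z)\in T[N]\}$. By Lemma~\ref{lem:home}, $Z$ consists of exactly the vertices on the
paths which join pairs inside $N$. In particular, every non-source in $Z$ has an in-neighbor in $Z$.
Define $f$ on $Z$ in topological order by
$$f(z)=\begin{cases}
i&\text{if $h(z)\in T[N_i]$,}\\
\alpha(z)&\text{if $h(z)=N$ and $z$ is a source,}\\
\max\{f(y)\mid y\in Z,\ y\to z\}&\text{if $h(z)=N$ and $z$ is not a source.}
\end{cases}$$
We claim that the order is feasible if and only if
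\begin{enumerate}
\item[(i)] $f(y)\le f(z)$ for every edge $y\to z$ with $y,z\in Z$, and
\item[(ii)] $f(t)\le\beta(t)$ for every sink $t$ with $h(t)=N$.
\end{enumerate}

Assume (i) and (ii). A terminal $x$ with $h(x)\in T[N_i]$ has $\alpha(x)=\beta(x)=f(x)=i$. A path
joining a pair $(s,t)$ inside $N$ stays in $Z$, so $\alpha(s)=f(s)\le f(t)\le\beta(t)$.

Conversely, assume that the order is feasible. Every $z\in Z$ is reached from a source $s$ with
$\mu(s)\in T[N]$ and $\alpha(s)=f(z)$. Indeed, take $s=s_z$ in the first two cases of the
definition, and use induction in the third. This gives (ii). Condition (i) holds by definition when
$h(z)=N$. Otherwise $\beta(t_z)=f(z)$. Take such a source $s$ for $y$. Then $(s,t_z)$ is a pair
inside $N$, so $f(y)=\alpha(s)\le\beta(t_z)=f(z)$. The claim is proved.

We store $f(z)$ only when $h(z)=N$; the other values are obtained by ancestor queries. If $h(y)$ and
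$h(z)$ lie in the same $T[N_i]$, then the edge $y\to z$ satisfies (i) and is not used in the
definition of $f$. So each edge matters only at the single node $\lca(h(y),h(z))$. We distribute the
edges to these nodes in the topological order of their heads, and each vertex $z$ to $h(z)$. Testing
both orders of a Q-node then takes constant time plus time linear in what it has received.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reorder}]
Normalize $D$ and apply Lemma~\ref{lem:good}. If there is no good arrangement, answer ``no''.
Otherwise find the feasible orders by Lemma~\ref{lem:feasible} and apply Lemma~\ref{lem:local}.
\end{proof}

\section{Order Constraints for Interval Graphs}\label{sec:int}

\subsection{Maximal Cliques}

Let $K(v)$ be the set of maximal cliques containing $v$. An ordering of the maximal cliques is
\emph{consecutive} if every $K(v)$ is consecutive in it. Fulkerson and Gross~\cite{fg} proved that
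$G$ is an interval graph if and only if it has such an ordering. A representation gives one: choose
for each maximal clique $a$ a \emph{clique-point} $\cp(a)$ common to its intervals, and read these
points from left to right.

An interval graph has at most $n$ maximal cliques, of total size $\Oh(n+m)$. In time $\Oh(n+m)$, one
can list them and build the PQ-tree $T$ of all consecutive orderings, or find that $G$ is not an
interval graph~\cite{rtl,bl}. The next fact is well known; see~\cite{km89}.

\begin{lemma}\label{lem:block}
Every $K(v)$ is a block of $T$.
\end{lemma}

\begin{proof}
We may assume that $|K(v)|\ge2$. Let $N$ be the lowest common ancestor of $K(v)$. If a child of $N$
had leaves both in and outside $K(v)$, then mirroring its subtree would break the consecutivity of
$K(v)$. If $N$ is a P-node, then every child has leaves in $K(v)$, since it could otherwise be moved
between two children which do.
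\end{proof}

The description of this block is found by ancestor queries from its leftmost and rightmost leaves.

\subsection{The Characterization}

\heading{The Digraph $D$.}
We first remove the pinning. Between each two consecutive pinned points we add the constraint $<$ or
$=$, according to their positions. A solution of the new instance is turned into a solution of the
old one by an increasing piecewise linear bijection of the line. We also replace each constraint
$x=y$ by $x\le y$ and $y\le x$.

The digraph $D$ has the vertex set $X$ and the following edges:
\begin{itemize}
\item $x\to y$ for each constraint $x\le y$ or $x<y$;
\item $\ell_u\to r_v$ for all ordered pairs $(u,v)$ with $u=v$ or $uv\in E(G)$.
\end{itemize}
Its size is $\Oh(n+m+c)$, and $x\reach y$ implies $x\le y$ in every solution. Two points are
\emph{separated} if they are joined by a constraint $<$ or $\ne$.

\begin{proposition}\label{prop:int}
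An instance of $\orep(\INT)$ is solvable if and only if
\begin{enumerate}
\item[(a)] no strong component of $D$ contains separated points, and
\item[(b)] there is a consecutive ordering in which $K(v)$ is not entirely to the left of $K(u)$
whenever $\ell_u\reach r_v$.
\end{enumerate}
Given such an ordering, one can construct in linear time a solution in which two points coincide
only if they lie in the same strong component of $D$.
\end{proposition}

\begin{proof}
In a solution, all points of a strong component coincide, which gives (a). If $\ell_u\reach r_v$,
then $R_v$ is not entirely to the left of $R_u$. If $K(v)$ were entirely to the left of $K(u)$ in
the ordering of clique-points, then $u$ and $v$ would be non-adjacent and $R_v$ would be entirely to
the left of $R_u$. This gives (b).

Conversely, number the maximal cliques $1,\dots,k$ as in (b), and let $\first(v)$ and $\last(v)$ be
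the extreme numbers in $K(v)$. Add to $D$ a path of new vertices $g_0\to g_1\to\dots\to g_k$, and
for each $v$ the edges
$$g_{\first(v)-1}\to\ell_v\qquad\text{and}\qquad r_v\to g_{\last(v)}.$$
Consider a walk from $g_i$ to $g_j$ whose inner vertices lie in $X$. Either it is a single edge and
$j=i+1$, or it has the form $g_i\to\ell_u\reach r_v\to g_j$. In the second case, (b) gives
$i<\first(u)\le\last(v)=j$. So no $g_i$ lies on a cycle, and the strong components on $X$ are
unchanged.

Number the strong components in a topological order and give each point the number of its component.
By (a), all constraints hold. The edges $\ell_u\to r_v$ ensure that all intervals are non-empty and
that the intervals of adjacent vertices meet. If $u$ and $v$ are non-adjacent, then without loss of
generality $\last(u)<\first(v)$. A path from $r_u$ to $\ell_v$ then passes through $g_{\last(u)}$,
so $r_u<\ell_v$.
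\end{proof}

\heading{The Algorithm.}
\begin{enumerate}
\item Find the maximal cliques and the PQ-tree $T$.
\item Build $D$ and test (a).
\item Let both $\ell_v$ and $r_v$ carry the block $K(v)$, and solve $\reorder(T,D)$.
\item Construct a solution as in Proposition~\ref{prop:int} and restore the pinned positions.
\end{enumerate}
If one of the first three steps fails, the answer is ``no''.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Because of the edges $\ell_v\to r_v$, some endpoint of $u$ reaches some endpoint of $v$ if and only
if $\ell_u\reach r_v$. So Step~3 tests exactly (b), and the algorithm is correct by
Proposition~\ref{prop:int}. Step~3 takes time $\Oh(n+m+c)$ by Proposition~\ref{prop:reorder}, and
the other steps are also linear.
\end{proof}

\heading{Conditional Constraints.}
An \emph{ORD-Horn clause}, introduced by Nebel and B\"urckert~\cite{nb}, is an implication whose
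premise is a conjunction of equalities between points and whose conclusion is $x\le y$, $x=y$ or
false. The usual propagation for these clauses remains correct in the presence of a graph.

\begin{corollary}
The problem $\orep(\INT)$ with additional ORD-Horn clauses can be solved in time quadratic in the
size of the input.
\end{corollary}

\begin{proof}
Suppose that each equality in the premise of some clause joins two points of one strong component of
$D$. Then the premise holds in every solution. We replace the clause by its conclusion, or reject if
the conclusion is false, and recompute the components. When no such clause remains, we apply
Theorem~\ref{thm:int} to the order constraints. In the solution given by Proposition~\ref{prop:int},
every remaining clause has a false premise.
\end{proof}

\section{Order Constraints for Proper Interval Graphs}\label{sec:pint}

A representation is proper if and only if
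\begin{equation}\label{eq:proper}
\ell_u\le\ell_v\iff r_u\le r_v\qquad\text{for all $u,v\in V(G)$.}
\end{equation}
This is not an order constraint, so we need one more idea. We remove the pinning and define $D$ as
in \S\ref{sec:int}.

\heading{The Tree.}
A \emph{group} is a maximal set of vertices with the same closed neighborhood. We use the following
results of Deng, Hell and Huang~\cite{dhh}. In the left-to-right order of a proper representation,
every group is consecutive, and the order of the groups of each connected component is unique up to
reversal. In linear time, one can test whether $G$ is a proper interval graph and find a proper
representation, with distinct endpoints, of the graph obtained by contracting the groups.

The endpoints of this representation are the leaves of our tree $T$. The leaves of each component,
in their order, are the children of a Q-node. If there are several components, these Q-nodes are the
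children of a P-node. For a vertex $v$, let $B(v)$ be the block of all leaves in the interval of its
group, and let $L(v)$ be the one-leaf block consisting of the left endpoint of that interval.

In every reordering of $T$, the blocks $B(v)$ describe a proper representation, and the blocks
$L(v)$ appear in the order of the groups. (In a reversed component, they mark the right endpoints.)
Every order of the groups which occurs in a proper representation of $G$ arises in this way.

\heading{The Digraph $H$.}
Take two disjoint copies of $D$. For each $v\in V(G)$, identify $\ell_v$ in the first copy with
$r_v$ in the second, and call the resulting vertex $v$. This gives the digraph $H$. A path between
two vertices of $G$ in $H$ splits at vertices of $G$ into subpaths which each stay in one copy.
By~\eqref{eq:proper}, if $u\reach v$ in $H$, then every solution has $\ell_u\le\ell_v$ and
$r_u\le r_v$.

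In particular, the vertices of $G$ in one strong component of $H$ must get equal intervals. For each
such component, add to $D$ one directed cycle through their left endpoints and one through their
right endpoints. Call the result $D^+$.

Finally, let $\ell_v$ and $r_v$ carry $B(v)$ in $D$, and let $v$ carry $L(v)$ in $H$. No other
vertex carries a block.

\begin{proposition}\label{prop:pint}
Let $G$ be a proper interval graph. An instance of $\orep(\PINT)$ is solvable if and only if
\begin{enumerate}
\item[(a)] no strong component of $D^+$ contains separated points, and
\item[(b)] $T$ has a reordering compatible with the disjoint union of $D$ and $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
A solution is non-decreasing along the edges of $D^+$, which gives (a). By the discussion above, a
reordering which has the same order of groups as the solution is compatible with $H$. It is also
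compatible with $D$, since the order of the groups determines the order of disjoint intervals.

Conversely, assume (a) and (b). Place the leaves of the compatible reordering at consecutive
integers. Number the strong components of $H$ which meet $V(G)$ by $0,1,2,\dots$ in a topological
order. Give each $v$ the interval spanned by $B(v)$, shifted to the right by $j/n$, where $j$ is the
number of its strong component. All shifts are less than one, so this is a proper representation of
$G$ in which no left endpoint coincides with a right endpoint. Let $\sigma(x)$ denote the position
of the endpoint $x$ in it. We have
\begin{equation}\label{eq:sigma}
u\reach v\text{ in }H\quad\Longrightarrow\quad
\sigma(\ell_u)\le\sigma(\ell_v)\ \text{ and }\ \sigma(r_u)\le\sigma(r_v).
\end{equation}
This follows from compatibility for different groups, and from the shifts within one group. In
particular, two vertices get the same interval exactly when they lie in one strong component of $H$.

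Two consecutive positions occupied by endpoints form a \emph{contact} if the first holds left
endpoints and the second holds right endpoints. Contacts are pairwise disjoint. Let $\bar\sigma$
arise from $\sigma$ by merging the two positions of each contact. We claim that
\begin{equation}\label{eq:bar}
x\reach y\text{ in }D^+\quad\Longrightarrow\quad\bar\sigma(x)\le\bar\sigma(y)
\qquad\text{for all endpoints $x$ and $y$.}
\end{equation}
The edges of $D^+$ outside $D$ join endpoints at the same position, so it suffices to consider paths
in $D$. If $x$ and $y$ are both left or both right endpoints, use~\eqref{eq:sigma}. If $x=\ell_u$
and $y=r_v$, then $\sigma(r_v)<\sigma(\ell_u)$ would put $B(v)$ entirely to the left of $B(u)$,
contrary to compatibility.

It remains to consider $x=r_u$ and $y=\ell_v$ with $\sigma(\ell_v)<\sigma(r_u)$. Since
$\ell_u\to r_u\reach\ell_v$, we get from~\eqref{eq:sigma} that
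$$\sigma(\ell_u)\le\sigma(\ell_v)<\sigma(r_u)\le\sigma(r_v).$$
An endpoint strictly between $\sigma(\ell_v)$ and $\sigma(r_u)$ would thus belong to a common
neighbor $w$ of $u$ and $v$. It cannot be $\ell_w$, because $\ell_w\to r_u\reach\ell_v$. It cannot
be $r_w$, because $r_u\reach\ell_v\to r_w$. So the two positions form a contact and
$\bar\sigma(x)=\bar\sigma(y)$. This proves~\eqref{eq:bar}.

For each two consecutive positions which do not form a contact, add to $D^+$ one new edge from an
endpoint at the first to an endpoint at the second. The value $\bar\sigma$ strictly increases along
the new edges, so by~\eqref{eq:bar} none of them lies on a cycle. The strong components are
therefore those of $D^+$. Number them in a topological order of the enlarged digraph and give each
point the number of its component. By (a), all constraints hold.

Endpoints at one position of $\sigma$ get the same value. At a contact, the intervals which start
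there meet those which end there, so $D$ has an edge from the first position to the second. Between
all other consecutive positions, the value strictly increases. Hence the endpoints are ordered as in
$\sigma$, except that some contacts may be merged. This changes neither the intersections
nor~\eqref{eq:proper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pint}]
The tree $T$ and the digraphs $D$, $H$ and $D^+$ are built in time $\Oh(n+m+c)$. We test (a)
directly and (b) by Proposition~\ref{prop:reorder}. The construction above is also linear, since the
positions $\sigma(x)$ can be ordered by radix sort. An instance of \brep\ is expressed by at most
$4n$ pinned auxiliary points and $4n$ constraints.
\end{proof}

\section{Extending Helly Circular-Arc Graphs}\label{sec:ca}

In this section, arcs are closed and none is the whole circle. The description by regions, islands
and gaps follows Fiala et al.~\cite{frsz}, and the greedy argument in Lemma~\ref{lem:greedy} goes
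back to~\cite{kkosv}. The gain in running time comes from two facts: one cut of the circle always
suffices, and the conditions on gaps can be written down in linear space.

We use the following known results. In time $\Oh(n+m)$, one can test whether $G$ has a Helly
representation~\cite{jlmss} and, if so, list its maximal cliques~\cite{lmss}. There are at most $n$
of them, of total size $\Oh(n+m)$. Further, given subsets of a ground set and an element $a_0$,
consider the cyclic orderings in which every given subset is consecutive. In time linear in the
input, one can find that there are none, or build a PQ-tree representing exactly the linear
orderings obtained from them by cutting at $a_0$ and deleting $a_0$. This is the PC-tree of Hsu and
McConnell~\cite{hm}, rooted at $a_0$.

\subsection{Regions and Gaps}

Assume that at least one arc is pre-drawn. The \emph{region} $\Reg(a)$ of a maximal clique $a$ is
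the set of points of the circle which lie in the pre-drawn arcs of $a$ and in no other pre-drawn
arc. Two regions are equal or disjoint. The connected components of a region are its \emph{islands},
and those of its complement are its \emph{gaps}.

\begin{lemma}\label{lem:points}
The partial representation $\calR'$ extends to a Helly representation if and only if there are
distinct points $\cp(a)\in\Reg(a)$ in whose cyclic order every $K(v)$ is consecutive.
\end{lemma}

\begin{proof}
The clique-points of a Helly extension have these properties. Conversely, give each vertex $u$ which
is not pre-drawn an arc which contains exactly the clique-points of $K(u)$ and has its ends among
them. Now every arc, pre-drawn or not, contains exactly the clique-points of its vertex. So every
clique has a common point. Let $v$ be non-adjacent to such a vertex $u$. Then $R_v$ contains no end
of $R_u$ and has a clique-point outside $R_u$. Hence $R_u\cap R_v=\emptyset$.
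\end{proof}

We reject if some region is empty, or if two cliques have the same one-point region. We work under
the following assumption:
\begin{equation}\label{eq:tame}
\text{every region is a single point or has only islands of positive length.}
\end{equation}
It holds if the pre-drawn endpoints are distinct, and also if $\calR'$ is normal. Indeed, if $p$ is
an isolated point of a region, then some pre-drawn arc ends at $p$ and some pre-drawn arc starts at
$p$. This is impossible for distinct endpoints. In a normal representation, these arcs have only $p$
in common, so the region is $\{p\}$.

If $A$ and $A'$ are distinct regions, then some pre-drawn arc contains one of them and avoids the
other. This arc or its complement is a connected set which contains $A'$ and avoids $A$. Therefore
\begin{equation}\label{eq:gap}
\text{$A'$ lies in a single gap of $A$.}
\end{equation}
For a gap $J$, let $K(J)$ be the set of maximal cliques whose regions lie in $J$.

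\begin{lemma}\label{lem:cut}
Some region $A_0$ has a gap which contains all other regions.
\end{lemma}

\begin{proof}
This is trivial if there is only one region. Otherwise, among all gaps containing a region, choose
one, $J$, which contains the fewest. Let $A_0$ be a region in $J$. The complement of $J$ lies in one
gap of $A_0$. Every other gap of $A_0$ lies in $J$ and contains fewer regions than $J$, so it
contains none.
\end{proof}

\heading{Cutting the Circle.}
Fix a clique $a_0$ with the region $A_0$. Let $o$ be an interior point of an island of $A_0$, or the
only point of $A_0$. By Lemma~\ref{lem:cut}, the clique-points in $A_0$ can be moved into this
island, without changing the cyclic order, so that $\cp(a_0)=o$. We may therefore require
$\cp(a_0)=o$ in Lemma~\ref{lem:points}.

Delete $o$, which splits or removes its island, and number the islands of all regions $1,\dots,q$
along the resulting line. For $a\ne a_0$, let $\first(a)$ and $\last(a)$ be the extreme numbers of
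the islands of $\Reg(a)$.

\begin{lemma}\label{lem:greedy}
Under~\eqref{eq:tame}, $\calR'$ extends to a Helly representation if and only if there is a linear
ordering $<$ of the maximal cliques other than $a_0$ such that
\begin{enumerate}
\item[(a)] all sets $K(v)$ and $K(J)$ are consecutive in the cyclic ordering formed by $a_0$
followed by $<$, and
\item[(b)] $\last(a)<\first(b)$ implies $a<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are necessary, since by~\eqref{eq:gap} the set $K(J)$ consists of exactly the cliques
whose clique-points lie in $J$.

For sufficiency, go through the cliques in the order $<$. Assign to each clique $a$ the first island
$i(a)$ of $\Reg(a)$ which is not before the island of the preceding clique. If this succeeds, then
by~\eqref{eq:tame} we can place distinct clique-points in the assigned islands in the order $<$, and
Lemma~\ref{lem:points} applies.

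Suppose that it fails at $a$, and let $b<a$ be the first clique with $i(b)>\last(a)$. By (b), we
have $\first(b)\le\last(a)$, so $b$ was not assigned its first island. Thus $b$ has an immediate
predecessor $d$, and
$$\first(b)<i(d)\le\last(a)<i(b).$$
No island of $\Reg(b)$ has its number in $[i(d),i(b))$. So the islands $i(d)$ and $\last(a)$ lie in
one gap $J$ of $\Reg(b)$, and $o\notin J$. By~\eqref{eq:gap}, the set $K(J)$ contains $d$ and $a$,
but neither $a_0$ nor $b$. These cliques appear in the cyclic order $a_0,d,b,a$, which contradicts
(a).
\end{proof}

\subsection{The Algorithm}

A set is cyclically consecutive if and only if its complement is. We use this as in the
circular-ones test of~\cite{bl}. Let $a_1$ be a smallest maximal clique. Let $K'(J)$ be $K(J)$ if
$a_1\notin K(J)$, and the complement of $K(J)$ otherwise.

\begin{lemma}\label{lem:size}
The sets $K'(J)$, over all gaps $J$ of all regions, have total size $\Oh(n+m)$.
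\end{lemma}

\begin{proof}
A clique $b$ lies in $K'(J)$ if and only if $J$ contains exactly one of $\Reg(b)$ and $\Reg(a_1)$.
So assume that these two regions differ. Each region $A$ has at most two such gaps. It has none
unless it is one of these two regions or \emph{separates} them, that is, has them in different gaps.

Choose $p\in\Reg(b)$ and $p'\in\Reg(a_1)$. They cut the circle into two open sides, and a separating
region $A$ meets both. A pre-drawn arc containing both $p$ and $p'$ contains a whole side, so it
meets $A$ and hence contains $A$. A pre-drawn arc containing neither point lies within one side, so
it does not contain $A$. Thus $A$ is determined by which of the remaining pre-drawn arcs contain it.

There are at most $|b|+|a_1|\le2|b|$ remaining arcs. As we walk from $p$ to $p'$ along one side, we
enter or leave each of them exactly once, and we visit every separating region. So there are at most
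$2|b|+1$ separating regions, and $b$ lies in at most $4|b|+6$ sets $K'(J)$. Summing over $b$ gives
the bound.
\end{proof}

\begin{proposition}\label{prop:helly}
Given a sorted $\calR'$, one can in time $\Oh(n+m)$ find a Helly extension, decide that there is
none, or detect that~\eqref{eq:tame} fails.
\end{proposition}

\begin{proof}
Reject if $G$ has no Helly representation, and otherwise list the maximal cliques. Split the circle
into $\Oh(n)$ pieces: the pre-drawn endpoints and the open arcs between them. The arcs covering a
piece at or next to an endpoint of $u$ belong to the closed neighborhood of $u$. So a sweep lists
the covering sets of all pieces in time $\Oh(n+m)$. Radix sort matches them with the sets of
pre-drawn vertices of the cliques. This gives the regions and their $\Oh(n)$ islands and gaps, and
we can test~\eqref{eq:tame}. As $A_0$, we take a region whose islands are cyclically consecutive
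among all islands.

Choose one island in each region and sort the cliques around the circle by these islands.
By~\eqref{eq:gap}, each $K'(J)$ is a segment of this cyclic list. So by Lemma~\ref{lem:size}, all
these sets can be listed in time $\Oh(n+m)$. From them and the sets $K(v)$, we build the PQ-tree $T$
of the orderings satisfying (a) of Lemma~\ref{lem:greedy}.

To express (b), take a path $y_1\to\dots\to y_{q+1}$. For each clique $a\ne a_0$, add a vertex $a$
carrying the block $\{a\}$ and the edges $y_{\first(a)}\to a\to y_{\last(a)+1}$. For $a\ne b$, we
have $a\reach b$ if and only if $\last(a)<\first(b)$. We apply Proposition~\ref{prop:reorder}. If it
succeeds, the constructions in Lemmas~\ref{lem:greedy} and~\ref{lem:points} give an extension in
linear time.
\end{proof}

For normal Helly representations, we need three more facts, all stated in~\cite{cgs}; the first two
are due to McKee~\cite{mckee} and to Lin, Soulignac and Szwarcfiter~\cite{lss}.
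\begin{enumerate}
\item[(N1)] A representation is normal and Helly if and only if no three or fewer arcs cover the
circle.
\item[(N2)] If a non-chordal graph has a normal Helly representation, then all its circular-arc
representations are normal and Helly.
\item[(N3)] Graphs with a normal Helly representation can be recognized in time $\Oh(n+m)$.
\end{enumerate}
Shared endpoints do not affect these facts. A sufficiently small enlargement of the arcs preserves
which families have a common point and which cover the circle.

\begin{proof}[Proof of Theorem~\ref{thm:ca}]
For distinct endpoints, \eqref{eq:tame} holds and Proposition~\ref{prop:helly} applies. In the
normal Helly case, we reject whenever~\eqref{eq:tame} fails, since then $\calR'$ is not normal. We
test in linear time whether $G$ is chordal~\cite{rtl}.

If $G$ is not chordal, we use (N3) and reject if it has no normal Helly representation. Otherwise,
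by (N2), every Helly extension is normal, and we apply Proposition~\ref{prop:helly}.

If $G$ is chordal, then none of its normal Helly representations covers the circle. Indeed, by (N1),
a minimal cover would have at least four arcs, and these would induce a cycle. Conversely, a
representation which does not cover the circle is normal and Helly. So $\calR'$ has a normal Helly
extension if and only if it extends to a Helly representation of $G$ with one added isolated vertex.
We apply Proposition~\ref{prop:helly} to this graph.
\end{proof}

\section{An Open Problem}\label{sec:open}

Order constraints may also join the endpoints of two graphs $G_1$ and $G_2$ which are represented on
the same line, with no other condition on how the intervals of $G_1$ meet those of $G_2$. If the
constraints only identify intervals of $G_1$ with intervals of $G_2$, this is the simultaneous
representations problem, which is solvable in linear time~\cite{br}.

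\begin{problem}
Can the problem $\orep(\INT)$ for two graphs be solved in polynomial time?
\end{problem}

The argument of Proposition~\ref{prop:int} does not apply directly, since a cycle may now use the
clique orderings of both graphs.

\end{document}
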